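\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\rmd}{\mathrm d}
\newcommand{\del}{\partial}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\begin{center}
{\huge Bifurcations of transition states:\\[4pt] Morse and non-Morse bifurcations}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Transition states of Hamiltonian systems are known to change diffeomorphism class in Morse bifurcations. That description requires a normally hyperbolic manifold containing the transition states of all the energies concerned. We drop this requirement. For natural systems, we compare any two energies at which the orbits trapped in a reaction channel form a normally hyperbolic transition state, whatever the dynamics in between.

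At such an energy there is a dividing surface with no recrossings in the channel. If its forward half is connected, the suspension of this half is homotopy equivalent to the Hill region with its ends collapsed. In all cases the Hill region determines the homology of the transition state and of the dividing surface, so crossing one non-degenerate critical point forces both to change. Conversely, with sufficiently many degrees of freedom, every change of homotopy type compatible with the suspension occurs for an open set of potentials.

Many of these changes are not Morse bifurcations. With three degrees of freedom the diffeomorphism class can change although no critical point is crossed. With four, the transition state can acquire any knot group. With six or more, the sphere born at a single saddle can turn into a homology sphere that is not simply connected.
\end{abstract}

\section{Introduction}

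Rates of reaction, capture and escape in Hamiltonian systems are commonly estimated by the flux through a \emph{dividing surface} placed between the initial and final regions \cite{Wigner}. The best such surfaces are anchored on an invariant submanifold of codimension 2 in the energy level, the \emph{transition state}. Slightly above an index-1 saddle of a system with $m$ degrees of freedom, the transition state is a normally hyperbolic $\Sp^{2m-3}$ and the dividing surface is an $\Sp^{2m-2}$ \cite{Toller,MacKay,WWJU}.

MacKay and Strub \cite{MS14} asked how these objects can change at higher energies, and found one mechanism. If the transition states are the level sets of the Hamiltonian on a normally hyperbolic \emph{transition manifold}, then they undergo a surgery at each critical point on that manifold. Further examples of these \emph{Morse bifurcations} are in \cite{Mauguiere,MS15}. The hypothesis is a strong one, because the normal rates must dominate the tangential ones throughout the range of energies, including at the critical points. It is usually verified by perturbing an uncoupled or symmetric system, and this remains the method in recent work such as \cite{Wiggins26}. On the other hand, Allahem and Bartsch \cite{AB} found numerically that normal hyperbolicity can fail on an interval of energies and then return. Morse theory on a transition manifold does not say what may come back after such an interval.

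Some topological results do not need normal hyperbolicity. The theory of isolating blocks \cite{ConleyEaston} and Floer's refinement of the Conley index \cite{Floer} give lower bounds on the invariant set that replaces a normally hyperbolic manifold; see \cite{CK,SC} for more recent persistence theorems. Knauf and Krapf \cite{KK} restrict the Hill region of a scattering system with no trapped orbits, and Knauf and Martynchuk \cite{KM} show when the energy level itself must change at a critical point. These results do not determine the dividing surface, nor do they say which changes of transition state occur.

We address both questions for natural systems in a channel with two ends. Call an energy \emph{exact} if the orbits trapped in the channel form a normally hyperbolic transition state. The \emph{Hill region} is the set of configurations accessible at that energy. Our first main result, Theorem \ref{susp}, says that at an exact energy
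\[
\text{Hill region with its ends collapsed}\ \simeq\ \Sigma\,(\text{forward half of the dividing surface}),
\]
where $\Sigma$ denotes suspension. This is a homotopy equivalence if the half is connected, and a homology equivalence in general. No other energy enters the hypotheses. It follows that a single critical point between two exact energies always changes the transition state, whether or not there is a transition manifold.

Our second main result, Theorem \ref{class}, is that there is no further restriction on the homotopy type when $m$ is large. \emph{The forward half can change from a connected complex $K_0$ to a connected complex $K_1$, across critical points of indices $\lambda_1,\dots,\lambda_r$, if and only if $\Sigma K_1$ is obtained from $\Sigma K_0$, up to homotopy, by attaching cells of those dimensions.} Morse bifurcations attach cells before suspending. Since suspension forgets fundamental groups and cup products, they are only some of the possibilities. To our knowledge, the others have not been described before. Their topological source is the same as that of the gap between Morse numbers and stable Morse numbers \cite{Damian}: an extra variable can allow critical points to cancel.

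Section \ref{review} fixes the setting. In Section \ref{states} we construct the dividing surface and compare it with the Hill region. Section \ref{construct} builds potentials with prescribed transition states at two energies. The classification and some examples are in Section \ref{bif}, and Section \ref{saddle} applies the results to a single saddle. Section \ref{concl} discusses what remains open. Two appendices contain a criterion for exactness and the differential topology that we quote.

\section{Review}\label{review}

\subsection{Channels and Hill regions}

Let $\Omega\subset\R^m$ be open, with $m\ge2$. We write $q=(x,u)\in\R\times\R^{m-1}$ for the coordinates and $p=(y,v)$ for the momenta, and consider
\[
H(q,p)=\tfrac12|p|^2+U(q),
\]
where $U$ is smooth and the norm comes from any smooth Riemannian metric. The flow is $f^t$. Fix $L>0$. The Hill region and the energy level over the slab $|x|\le L$ are
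\[
Q_E=\{q\in\Omega : |x|\le L,\ U(q)\le E\},\qquad M_E=\{(q,p): |x|\le L,\ H=E\}.
\]
We call the system a \emph{channel} if, for all energies up to the largest one considered, $Q_E$ is compact and
\begin{equation}\label{convex}
x\ddot x>0\quad\text{whenever } |x|=L \text{ and } \dot x=0 .
\end{equation}
For the Euclidean metric this says that $x\,\del_xU<0$ at $|x|=L$. The linear saddle and the connecting example of \cite{MS14} are channels.

The \emph{ends} of $Q_E$ are its parts in $x=-L$ and $x=L$, and $A_E$ is their union. The \emph{wall} is $\Gamma_E=Q_E\cap\{U=E\}$. We say that $E$ is \emph{regular} if it is a regular value both of $U$ in the slab and of the restriction of $U$ to $|x|=L$. Then $Q_E$ is a manifold with corners, whose boundary is $A_E\cup\Gamma_E$, and $M_E$ is a compact manifold with boundary.

By \eqref{convex}, a trajectory that reaches an end from inside crosses it transversally, so $M_E$ is an isolating block \cite{ConleyEaston}. Hence the sets $M^l$ and $M^r$ of states that eventually leave on the left and on the right are open, and the exit time is continuous on them. The flow therefore deformation retracts them onto the exit sets
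\[
\Delta^l=\{x=-L,\ \dot x\le0\},\qquad \Delta^r=\{x=L,\ \dot x\ge0\}.
\]
Trajectories are followed only while they remain in $M_E$. The involution $\tau(q,p)=(q,-p)$ reverses the flow, and we identify its fixed set in $M_E$ with $\Gamma_E$.

Let $\hat Q_E$ be $Q_E$ with each end collapsed to its own point, an empty end being replaced by an isolated point.

\begin{lem}\label{morse}
Let $E_0<E_1$ be regular. Suppose that the critical points of $U$ between these levels are non-degenerate, with indices $\lambda_1,\dots,\lambda_r$ in order of energy. Then $\hat Q_{E_1}$ is homotopy equivalent, relative to the two collapsed ends, to $\hat Q_{E_0}$ with cells of dimensions $\lambda_1,\dots,\lambda_r$ attached in turn.
\end{lem}

\begin{proof}
Taking $p=0$ in \eqref{convex} shows that $-\operatorname{grad}U$ points out of the slab. Its flow, stopped on reaching $|x|=L$, is therefore continuous. The usual argument \cite[\S3]{MilnorMT} then applies to the sets $Q_E\cup\{|x|=L\}$. For regular $E$ these are homotopy equivalent to $\hat Q_E$.
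\end{proof}

\subsection{Normal hyperbolicity and Morse bifurcations}

A closed invariant submanifold $N$ is \emph{$k$-normally hyperbolic} if the ambient tangent bundle over $N$ splits invariantly as $TN\oplus E^s\oplus E^u$, where $E^s$ contracts and $E^u$ expands at an exponential rate greater than $k$ times a bound for the rates on $TN$ in both directions of time. We omit $k$ when it is 1.

We use the following facts \cite[Theorem 4.1]{HPS}. Such an $N$ has $C^k$ local stable and unstable manifolds, tangent to $TN\oplus E^s$ and $TN\oplus E^u$. They contain all orbits that stay near $N$ in forward and in backward time respectively. Under a $C^k$-small change of the vector field, the three manifolds persist, move by a $C^k$-small amount, and keep this property in a fixed neighbourhood.

In a Morse bifurcation \cite{MS14}, a normally hyperbolic transition manifold of codimension 2 in state space passes through a critical point of $H$ of index $\lambda$. The sub-level set of $H$ in this manifold gains a handle of index $\lambda-1$, and the transition state is its boundary. In particular, a Morse bifurcation needs a critical point of $U$.

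\section{Transition states and dividing surfaces}\label{states}

Let $N_E$ be the \emph{trapped set}, consisting of the states whose orbits stay in $M_E$ for all time. It is compact and lies in the interior of $M_E$.

\begin{defn}
A regular energy $E$ of a channel is \emph{exact} if
\begin{itemize}
\item[(a)] $N_E$ is a non-empty closed $C^1$ submanifold of codimension 2 in $M_E$, and is normally hyperbolic with one stable and one unstable direction;
\item[(b)] every point of $N_E$ lies in the closures of both $M^l$ and $M^r$.
\end{itemize}
We then call $N_E$ the \emph{transition state}. A \emph{dividing surface} is a closed $C^1$ hypersurface $S_E$ in the interior of $M_E$, made of two halves $S_E^\pm$ with common boundary $N_E$, and transverse to the flow off $N_E$. We require that $S_E^+\setminus N_E$ meets each trajectory running from the left end to the right end exactly once and meets no other trajectory, and likewise for $S_E^-$ from right to left.
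\end{defn}

Condition (b) says that the two unstable branches lead to opposite ends. The flux through $S_E^+$ is the true flux through the channel, which explains the word ``exact''.

A dividing surface separates the ends. Indeed, every other state is joined to an end by a half-trajectory that misses $S_E$, and this end is well defined and locally constant. So, once we have constructed $S_E$, the manifold $N_E$ is a transition state in the sense of \cite{MS14}. In the proofs we omit the subscript $E$.

\begin{lem}\label{fate}
Let $E$ be exact, and let $W^s$ be the set of states that never leave $M_E$ in forward time. There is a $C^1$ function $a$ on $M_E$ that is positive on $M^r$ and negative on $M^l$, and has $W^s$ as a regular zero set, transverse to $\del M_E$. The inclusion $N_E\subset W^s$ is a homotopy equivalence.
\end{lem}

\begin{proof}
We first note the following.
\begin{quote}
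$(*)$ Each neighbourhood $O$ of $N$ contains a neighbourhood $O'$ such that a forward orbit segment in $M$ which starts in $O'$, and either ends in $O'$ or is infinite, stays in $O$.
\end{quote}
Otherwise there would be points outside $O$ whose orbits remain in $M$ for arbitrarily long times in both directions. A limit of these points would be trapped but not in $N$.

By $(*)$, $W^s$ coincides near $N$ with the local stable manifold. The compact sets $f^t(W^s)$ decrease to $N$, so $f^T(W^s)$ is close to $N$ for large $T$. Hence $W^s$ is a $C^1$ hypersurface. It meets $\del M$ only where the flow enters transversally. The map $f^T$, followed by a tubular projection to $N$, is a homotopy inverse of the inclusion.

The complement of $W^s$ is the disjoint union of the open sets $M^l$ and $M^r$, so each local side of $W^s$ lies in one of them. By (b), the two sides lie in different sets near $N$. Using $f^T$, the same holds along all of $W^s$. We obtain $a$ by patching local defining functions with the required signs.
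\end{proof}

Put $b=a\circ\tau$. The sign of $a$ tells us where a trajectory leaves, and the sign of $b$ tells us where it entered. We have $N_E=\{a=b=0\}$, and $\rmd a$ and $\rmd b$ are independent there.

The construction of dividing surfaces in \cite[\S4]{MS14} takes place near a transition manifold. The next one is global and uses a single energy level. For two degrees of freedom, compare Pechukas and Pollak \cite{PP}.

\begin{prop}\label{surface}
Every exact energy has a dividing surface.
\end{prop}

\begin{proof}
We first average $a$, as one does to obtain an adapted norm. On $N$, the differential of $a\circ f^t$ is a positive multiple of $\rmd a$, and the factor exceeds 2 for some large $t=T$. Put $\tilde a=\int_0^Ta\circ f^t\,\rmd t$ near $N$. Its time derivative is $a\circ f^T-a$. Both functions are $C^1$, vanish on $W^s$, and have differentials on $N$ that are positive multiples of $\rmd a$. After patching $\tilde a$ to $a$, we may therefore assume that $\dot a$ has the sign of $a$ near $N$. Then $\dot b$ has the sign of $-b$. Choose $\rho$ so that these statements hold on $O=\{|a|,|b|\le\rho\}\subset\operatorname{int}M$, and so that $\rmd a$ and $\rmd b$ are independent there.

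Let $S_0=\{a+b=0,\ 0<a<3\rho'\}$ with $\rho'$ small. Its points lie on left-to-right trajectories. These cross it transversally, because $\dot a+\dot b>0$ wherever $a>0>b$ in $O$. By the same inequality and $(*)$, no trajectory meets $S_0$ twice.

Let $R$ be the set of entry points of left-to-right trajectories. It is open in $\del M$, and its frontier lies in $W^s$. A trajectory entering close to this frontier passes through a point where $a$ and $|b|$ are both very small. Follow it from there in the direction of time in which the larger of the two decreases. It stays in $O$ until they become equal, and they must become equal because the trajectory eventually reaches an end. Hence all trajectories entering outside a compact subset of $R$ meet $S_0$ at a point with $a<\rho'$.

On each left-to-right trajectory, let $t_1$ be the time from entry to $S_0$, if it meets $S_0$, and let $t_2$ be half the total transit time. Mark the point reached at time $\chi t_1+(1-\chi)t_2$. Here $\chi\in[0,1]$ is a smooth function of the value of $a$ at the crossing, equal to 1 for $a\le\rho'$ and to 0 for $a\ge2\rho'$, and $\chi=0$ if there is no crossing. This time is a $C^1$ function on $R$. The marked points form a transverse hypersurface that coincides with $S_0$ near $N$, and its union $S^+$ with $N$ is compact. Put $S^-=\tau S^+$. Near $N$, the union $S^+\cup S^-$ is the hypersurface $a+b=0$.
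\end{proof}

Every dividing surface has $S_E^\pm\setminus N_E$ diffeomorphic to $R$, so the homotopy type of its halves does not depend on the choice. We now compute this type after suspension. Suspensions are unreduced.

\begin{thm}\label{susp}
Let $E$ be an exact energy of a channel with $m$ degrees of freedom. There is a map $\Sigma S_E^+\to\hat Q_E$ that induces isomorphisms in homology, and is a homotopy equivalence if $S_E^+$ is connected. With coefficients in $\mathbb Z$ or in any field,
\begin{align}
H_k(S_E^\pm)&\cong H_{k+1}(Q_E,A_E),\label{half}\\
H_k(N_E)&\cong H_{k+1}(Q_E,A_E)\oplus H^{2m-2-k}(Q_E,A_E),\label{ts}\\
H_k(S_E)&\cong H_{k+1}(Q_E,A_E)\oplus H^{2m-1-k}(Q_E,A_E).\label{ds}
\end{align}
Moreover, $\hat Q_E$ is a retract of a space homotopy equivalent to $\Sigma N_E$.
\end{thm}

\begin{proof}
\emph{Step 1. The transition state.} This step is a Conley index computation, cf.\ \cite{Floer}. Let $\Delta=\Delta^l\cup\Delta^r$, and let $\hat M$ be $M$ with $\Delta^l$ and $\Delta^r$ collapsed to two points. Using a collar of $W^s$ and then the flow, we see that $\Delta^r\subset\{a\ge0\}$ and $\Delta^l\subset\{a\le0\}$ are homotopy equivalences. So $\hat M$ is the union of two contractible sets along $W^s\simeq N$. Thus
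\[
\hat M\simeq\Sigma N,\qquad H_{k+1}(M,\Delta)\cong H_k(N).
\]

Write momenta in an orthonormal coframe whose first member is $\rmd x/|\rmd x|$. Then $M$ is $Q\times\Sp^{m-1}$ with each sphere over $\Gamma$ collapsed to a point, and $\Delta$ consists of hemispheres over $A$. The projection $\pi:M\to Q$ has a continuous section $\sigma$, whose direction turns in the plane of the first two covectors from $-\rmd x$ at the left end to $\rmd x$ at the right end. The set $\Delta$ deformation retracts onto $\sigma(A)$. The maps $\sigma$ and $\pi$ make $\hat Q$ a retract of $\hat M$, and give
\[
H_{k+1}(M,\Delta)\cong H_{k+1}(Q,A)\oplus H_{k+1}(M,\sigma(Q)).
\]
Since $M/\sigma(Q)=(Q/\Gamma)\wedge\Sp^{m-1}$, the last group is $H_{k+2-m}(Q,\Gamma)$. By Lefschetz duality this is $H^{2m-2-k}(Q,A)$, which proves \eqref{ts}. Every component of $Q$ meets $\Gamma$, so duality also gives
\begin{equation}\label{vanish}
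H_j(Q,A)=H^j(Q,A)=0\quad\text{for } j\ge m .
\end{equation}

\emph{Step 2. A dimension count.} The coordinates $(u,v)$ embed $M\cap\{x=-L,\ \dot x>0\}$ in $\R^{2m-2}$, because $H$ is strictly convex in $y$ and $\dot x=\del_yH$. Remove an open collar from $S^+$ and flow the remainder back to the left end. This embeds a copy of $S^+$ in $\R^{2m-2}$ as a compact region with boundary $N$. The Mayer--Vietoris sequence and Alexander duality give
\[
H_k(N)\cong H_k(S^+)\oplus H^{2m-3-k}(S^+).
\]
Summing over $k$ and comparing with \eqref{ts}, we obtain over every field
\begin{equation}\label{count}
\dim H_*(R)=\dim H_*(S^+)=\tfrac12\dim H_*(N)=\dim H_*(Q,A).
\end{equation}

\emph{Step 3. The reactive trajectories carry all the homology.} Normalising transit times identifies the union of the left-to-right trajectories with $R\times I$, where $I=[0,1]$. We claim that
\begin{equation}\label{ev}
\pi_*:H_j(R\times I,R\times\del I)\to H_j(Q,A)
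\end{equation}
is onto. The idea is to represent cycles on the wall, where time reversal gives $a=b$.

Let $\Pi=[-L,L]\times\R^{m-1}$, and let $Q'$ be the closure of $\Pi\setminus Q$, so that $Q\cap Q'=\Gamma$. The sequence
\[
H_j(\Gamma,\del\Gamma)\to H_j(Q,A)\oplus H_j(Q',Q'\cap\del\Pi)\to H_j(\Pi,\del\Pi)
\]
is exact. The homology of $(\Pi,\del\Pi)$ is generated by a segment parallel to the $x$-axis, which can be taken in $Q'$. Hence $H_j(\Gamma,\del\Gamma)\to H_j(Q,A)$ is onto.

Now put
\[
M^+=\{a>0\}\cup\{b<0\}=M^r\cup\tau M^l,\qquad \Delta^+=\Delta^r\cup\tau\Delta^l .
\]
Since $a=b$ on $\Gamma$, we have $\Gamma\subset M^+\cup N$. Also $\del\Gamma\subset\Delta^+$. Choose a smooth vector field $Z$, supported near $N$, with $\rmd a(Z)\ge0\ge\rmd b(Z)$ everywhere and strict inequalities on $N$. Its flow carries $\Gamma$ into $M^+$ and fixes $\del\Gamma$. Therefore $\pi_*:H_j(M^+,\Delta^+)\to H_j(Q,A)$ is onto.

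The pairs $(M^r,\Delta^r)$ and $(\tau M^l,\tau\Delta^l)$ have zero homology, and their intersection is $(R\times I,\emptyset)$. The same is true of their sub-pairs $(R\times I,R\times\{1\})$ and $(R\times I,R\times\{0\})$. Comparing the two relative Mayer--Vietoris sequences shows that $(R\times I,R\times\del I)\subset(M^+,\Delta^+)$ is a homology isomorphism. This proves the claim.

\emph{Step 4. Conclusion.} By \eqref{count}, the surjection \eqref{ev} is an isomorphism over every field. The integral groups are finitely generated, so it is an isomorphism over $\mathbb Z$ too. This proves \eqref{half}. Restricting $\pi$ to the trajectories through the compact copy of $S^+$ in Step 2, and collapsing the ends, gives the homology equivalence $\Sigma S^+\to\hat Q$.

If $S^+$ is connected then so is $N$, by \eqref{half}, \eqref{ts} and \eqref{vanish}. Then $\hat M\simeq\Sigma N$ is simply connected, and so is its retract $\hat Q$. Since $\Sigma S^+$ is also simply connected, Whitehead's theorem shows that the map is a homotopy equivalence.

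Finally, $H_k(S,S^-)\cong H_k(S^+,N)\cong H^{2m-2-k}(S^+)\cong H^{2m-1-k}(Q,A)$. By \eqref{vanish}, this vanishes for $k\le m-1$, while $H_k(S^-)$ vanishes for $k\ge m-1$. The exact sequence of $(S,S^-)$ gives \eqref{ds}.
\end{proof}

\begin{rmk}\label{simply}
If $m\ge4$ and $N_E$ is simply connected, the homotopy type of $S_E^+$ determines $N_E$ up to diffeomorphism. Indeed, Step 2 and van Kampen's theorem show that $S_E^+$ is parallelisable and simply connected. Its cohomology vanishes above degree $m-2$, so it is homotopy equivalent to a finite complex of dimension at most $m-2$. Theorem \ref{wall} then applies.
\end{rmk}

\section{Constructing potentials}\label{construct}

We now turn to the converse. By a \emph{domain} we mean a non-empty compact smooth submanifold $D\subset\R^{m-1}$ of codimension 0. An exact energy has \emph{type $D$} if it has a dividing surface with
\begin{equation}\label{type}
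S_E^\pm\cong D\times\B^{m-1},\qquad N_E\cong\del(D\times\B^{m-1}),\qquad S_E\cong\del(D\times\B^m).
\end{equation}
Corners are rounded where necessary. These are the manifolds found on a symmetric barrier whose crest is accessible over $D$.

View $\R^{m-1}$ as $\Sp^{m-1}\setminus\{\infty\}$. Let $P(D)$ be the manifold formed by joining two copies of $\B^m$ by $D\times[0,1]$, glued along the copies of $D$ in their boundaries. It is homotopy equivalent to $\Sigma D$. Equivalently, $P(D)$ is $\Sp^m$ with an open regular neighbourhood of the subset $\Sp^{m-1}\setminus\operatorname{int}D$ of the equator removed. The two copies of $\infty$ will be called the \emph{marked points}. They lie on one component of $\del P(D)$, the \emph{outer boundary}.

\begin{thm}\label{realise}
Let $m\ge3$ and let $D_0,D_1\subset\R^{m-1}$ be domains. Let $X$ be obtained from $P(D_0)$ by attaching handles of indices $\lambda_1,\dots,\lambda_r$ in turn, away from the marked points, where $r\ge0$. Suppose that some diffeomorphism $X\to P(D_1)$ takes both marked points to the outer boundary.

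Then there is a channel with Euclidean kinetic energy that has exact energies $E_0<E_1$ of types $D_0$ and $D_1$. Between them $U$ has precisely $r$ critical points, which are non-degenerate and have indices $\lambda_1,\dots,\lambda_r$ in order of increasing energy. The critical points below $E_0$ correspond to the handles in any prescribed handle decomposition of $D_0$, with indices raised by one. These properties persist under $C^3$-small changes of $U$.
\end{thm}

The difficulty is that trajectories of energy $E_1$ also feel the potential below $E_0$. We deal with this by separating scales. The upper transition state will come from a potential that vanishes on a copy of $P(D_1)$, and everything else from a small perturbation of it.

\begin{proof}
\emph{Step 1. Model regions.} For $j=0,1$, choose a smooth function $V_j(u)$ with regular value 0, such that $D_j=\{V_j\le0\}$ and $V_j=|u|^2$ outside a compact set. On $D_0$, let $V_0$ be a Morse function for the given handle decomposition, with all its critical values below $-1$. Put
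\[
F_j=V_j(u)-x^2,\qquad Y_j=\{F_j\le0,\ |x|\le L\},\qquad X_0=Y_0\cap\{F_0\le-1\}.
\]
Take $L$ so large that both $Y_j$ are given by $|u|\le|x|$ for $|x|\ge L-2$. A thin slice of $Y_j$ about $x=0$ is a product of $D_j$ with an interval, and the parts on either side are balls. So $Y_j$, once rounded, is $P(D_j)$, and its ends are discs about the marked points.

We may thus regard $X$ as $Y_0$ with handles attached away from its ends. By Theorem \ref{standard}(ii), there is a diffeomorphism $\Psi:X\to Y_1$ equal to the identity near the ends. (If necessary, first use $x\mapsto-x$ to correct the orientation.)

Consider $C=\{|x|\le\frac12,\ V_0\le-\frac12\}$. Within the interior of $Y_0$, we can translate $C$ along the $x$-axis into the convex set $\{|u|<x,\ L-2<x<L\}$, and then shrink it into the region where $\Psi$ is the identity. Extend this motion to a compactly supported isotopy of $\operatorname{int}X$, and precompose $\Psi$ with its final map. Now $\Psi$ has the form $q\mapsto q_0+sq$ on $C$. Fix $\delta<\frac12$ such that $\Psi$ is the identity for $|x|\ge L-\delta$.

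The handles give a smooth function $G_0$ on $X$, by the standard construction \cite[Theorem 3.12]{MilnorH}, with the following properties. It equals $F_0$ near $X_0$ and near the ends. It takes values in $(-1,0]$ off $X_0$, and its zero set is the wall of $X$, where it is regular. Outside $X_0$ it has one non-degenerate critical point for each handle, with the required indices and order.

\emph{Step 2. The upper energy.} Choose $\eta>0$ so that $V_1$ has no critical values in $[0,2\eta]$. Let $\varphi$ be smooth, with $\varphi=0$ on $(-\infty,0]$, $\varphi'>0$ on $(0,\infty)$ and $\varphi(\eta)=1$. On $\Omega=\{F_1<2\eta\}$ consider, at energy 1,
\[
\tfrac12(\kappa^2y^2+|v|^2)+\varphi(F_1).
\]
This kinetic energy becomes Euclidean on rescaling $x$. We have $\ddot x=2\kappa^2\varphi'(F_1)\,x$, so $x^2$ is convex along orbits, and hence constant on a trapped orbit. No orbit can stay in $\{F_1\le0\}$ for ever, since there it moves uniformly in a straight line. So a trapped orbit has $x=0$, the trapped set is $\{x=y=0\}$, and $\varphi'(V_1)>0$ somewhere on each of its orbits.

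The motion on this set does not depend on $\kappa$, and the normal variation equation is $\ddot\xi=2\kappa^2\varphi'(V_1)\,\xi$. We fix $\kappa$ so large that Lemma \ref{cone} applies. The hypotheses of Lemma \ref{ridge} then hold with $g=x$. The manifolds $\{x=0\}$ and $\{x=y=0\}$ in this energy level have the form \eqref{type}, with $D=\{V_1\le\eta\}\cong D_1$.

\emph{Step 3. The lower energy.} Give $X$ the metric pulled back by $\Psi$ from Step 2. On the parts of $X_0$ with $|x|\le\delta$ or $|x|\ge L-\delta$, it is constant and diagonal. Elsewhere we know nothing about it, so we shall steepen the potential until it overcomes the distortion.

Put $w=-1-G_0$. Then $X_0=\{w\ge0\}$, and $w=x^2-V_0-1$ near $X_0$. Near $X_0$ define
\[
g=x+\beta(x)\,\theta\tanh(w/\theta).
\]
Here $\beta$ is smooth and odd, is non-negative for $x\ge0$, vanishes for $|x|\le\delta/2$ and $|x|\ge L-\delta/2$, and is a large constant on $[\delta,L-\delta]$. On the wall $w=0$,
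\[
\langle\rmd g,\rmd w\rangle=\langle\rmd x,\rmd w\rangle+\beta\,|\rmd w|^2 .
\]
Where the metric is diagonal, the first term is a positive multiple of $x$. Elsewhere the second term dominates. So $\langle\rmd g,\rmd w\rangle$ has the sign of $x$ on the whole wall. Next choose $\theta>0$ so small that $\del_xg\ge1-\theta\max|\beta'|>0$. Then $\rmd g\neq0$, the function $g$ has the sign of $x$, and $|g|\le L$.

For $\mu>0$ put $\Lambda=\exp(\mu(g^2-L^2))\le1$, and define the potential $G=-1-\Lambda w$ on $X_0$. At energy $-1$ we have $|\dot q|^2=2\Lambda w$ and
\begin{equation}\label{gdd}
\ddot g=\operatorname{Hess}g\,(\dot q,\dot q)+\Lambda\big(\langle\rmd g,\rmd w\rangle+2\mu\,g\,w\,|\rmd g|^2\big).
\end{equation}
For $|x|\le\delta/2$ this reads $\ddot x=2|\rmd x|^2\Lambda(1+\mu w)\,x$. For $|x|\ge\delta/2$ we have $|g|\ge\delta/2$, so
\[
\Lambda^{-1}\operatorname{sgn}(g)\,\ddot g\ \ge\ \operatorname{sgn}(g)\langle\rmd g,\rmd w\rangle+w\big(\mu\delta|\rmd g|^2-2\|\operatorname{Hess}g\|\big).
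\]
The first term on the right is bounded, and is positive on a neighbourhood of the wall that does not depend on $\mu$. For large $\mu$, the second is non-negative everywhere and dominates outside that neighbourhood. Thus $g\ddot g>0$ whenever $g\ne0$. As in Step 2, the trapped set is $\{x=y=0\}$.

The same estimate without the Hessian term shows that $\rmd G\ne0$ for $x\ne0$. Near $x=0$ the function $G$ is even in $x$, with $\del_x^2G<0$ at $x=0$, and $G(0,u)$ is an increasing affine function of $V_0(u)$. So the critical points of $G$ in $X_0$ are those of $V_0$ in $D_0$, with indices raised by one.

After rescaling time by the constant $\exp(-\mu L^2/2)$, the motion on $\{x=y=0\}$ does not depend on $\mu$, and the normal variation equation is $\ddot\xi=2|\rmd x|^2(1+\mu w)\,\xi$. Every orbit meets $\{w>0\}$, since there are no equilibria at this energy. We fix $\mu$ so large that Lemma \ref{cone} applies. The hypotheses of Lemma \ref{ridge} then hold for $g$, and the manifolds have the form \eqref{type} with $D=\{V_0\le-1\}\cong D_0$.

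It remains to extend $G$ to $X$. Let $\chi$ be smooth and non-decreasing, equal to 0 on $(-\infty,0]$ and to 1 on $[\nu,\infty)$. Put
\[
G=-1-hw,\qquad h=\Lambda+(1-\Lambda)\chi(-w),
\]
so that $G=G_0$ where $w\le-\nu$. Near $\{w=0\}$ choose a vector field $Z$ with $\rmd w(Z)=1$, equal to $\del_x/2x$ on the ends. For $-\nu\le w\le0$,
\[
\rmd(hw)(Z)=h+w(1-\chi)\,\rmd\Lambda(Z)-w(1-\Lambda)\chi'\ \ge\ \Lambda-\nu\,|\rmd\Lambda(Z)|>0
\]
if $\nu$ is small. So the extension creates no critical points, and $x\,\del_xG<0$ on the ends of $X$. Also $\{G\le-1\}=X_0$.

\emph{Step 4. Combining the two.} Let $\bar G$ be a smooth extension of $G\circ\Psi^{-1}$ from $Y_1$ to $\R^m$. Use the kinetic energy of Step 2 and set
\[
U=\varphi(F_1)+\varepsilon\bar G,\qquad E_0=-\varepsilon,\qquad E_1=1 .
\]
On the wall of $Y_1$, the function $\bar G$ vanishes and $\rmd\bar G$ is a positive multiple of $\rmd F_1$. So on some layer $0<F_1\le\eta'$ of the slab we have $\bar G>0$ and $\langle\rmd\bar G,\rmd F_1\rangle>0$, and $x\,\del_x\bar G<0$ on its ends. On $\eta'\le F_1\le2\eta$, both $\varphi$ and $\varphi'$ have positive lower bounds. Hence, for small $\varepsilon>0$, the potential $U$ is positive and has no critical points outside $Y_1$, and it defines a channel for $E\le1$.

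On $Y_1$ we have $U=\varepsilon\,G\circ\Psi^{-1}$, so the critical points are as stated. The motion at energy $E_0$ is that of Step 3, up to the isometry $\Psi$ and a constant change of time scale. By Lemma \ref{ridge}, $E_0$ is exact and of type $D_0$. For small $\varepsilon$, the potential $U$ is $C^3$-close to $\varphi(F_1)$, so the same lemma shows that $E_1$ is exact and of type $D_1$. Both uses of the lemma cover a $C^3$-neighbourhood of $U$, and the remaining conclusions are open conditions.
\end{proof}

\section{Bifurcations of transition states}\label{bif}

We can now compare two exact energies. We begin with the changes that must happen.

\begin{cor}\label{forced}
Let $E_0<E_1$ be exact energies of a channel with $m\ge2$.
\begin{itemize}
\item[(i)] If $U$ has no critical point between them, then the two transition states have isomorphic integral homology groups, and so do the two dividing surfaces.
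\item[(ii)] Suppose that there is exactly one critical point between them, non-degenerate and of index $\lambda$. Then, over any field, either $b_{\lambda-1}(S_E^+)$ rises by one or $b_{\lambda-2}(S_E^+)$ falls by one. The total Betti numbers of $N_E$ and $S_E$ each change by two, so both manifolds change diffeomorphism class.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma \ref{morse}, $H_*(Q_E,A_E)$ is unchanged in case (i). In case (ii) it either gains a generator in degree $\lambda$ or loses one in degree $\lambda-1$. Now apply Theorem \ref{susp}.
\end{proof}

Part (ii) places no condition on the exponents of the critical point or on the dynamics at intermediate energies. Next we determine the changes that can happen.

\begin{thm}\label{class}
Let $K_0$ and $K_1$ be finite connected simplicial complexes of dimension at most $d$. Let $\lambda_1,\dots,\lambda_r\in\{0,\dots,d+1\}$, where $r\ge0$, and let $m\ge\max(2d+3,6)$. The following are equivalent.
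\begin{itemize}
\item[(i)] Some channel with $m$ degrees of freedom has exact energies $E_0<E_1$ with $S^+_{E_j}\simeq K_j$, and its critical points between them are non-degenerate, with indices $\lambda_1,\dots,\lambda_r$ in order of energy.
\item[(ii)] $\Sigma K_1$ is homotopy equivalent to a space obtained from $\Sigma K_0$ by attaching cells of dimensions $\lambda_1,\dots,\lambda_r$ in turn.
\end{itemize}
When (ii) holds, (i) holds with Euclidean kinetic energy for a non-empty $C^3$-open set of potentials. The transition states and dividing surfaces can be taken to be \eqref{type}, with $D$ a regular neighbourhood $D_j$ of $K_j$ in $\R^{m-1}$.
\end{thm}

\begin{proof}
If (i) holds, Theorem \ref{susp} gives $\hat Q_{E_j}\simeq\Sigma K_j$, and Lemma \ref{morse} gives (ii).

Suppose that (ii) holds, and put $e=d+1$. The complexes embed in $\R^{m-1}$ by general position. Each $D_j$ has a handle decomposition with indices at most $d$. So $P(D_j)\simeq\Sigma K_j$ has one with indices at most $e$.

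Starting from $P(D_0)$, we replace the cells in (ii) by handles, one at a time. Suppose that we have reached a stably parallelisable $m$-manifold, built from handles of index at most $e$, with the homotopy type of the current space. By Theorem \ref{standard}(i), the next attaching map $\Sp^{\lambda-1}\to$ (this manifold) can be homotoped into the boundary. As $2(\lambda-1)<m-1$, it can be made an embedding that misses the marked points. By Theorem \ref{standard}(iii), we can attach a handle along it and keep the manifold stably parallelisable.

This ends with a manifold $X\simeq\Sigma K_1$. Both $X$ and $P(D_1)$ are simply connected and stably parallelisable. Their boundaries are connected and simply connected by Theorem \ref{standard}(i), since $m-e\ge3$. As $m\ge2e+1$, Theorem \ref{wall} shows that they are diffeomorphic. Theorem \ref{realise} now gives (i) and the remaining statements.
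\end{proof}

Attaching a $(\lambda-1)$-cell to $K_0$, as in a Morse bifurcation, attaches a $\lambda$-cell to $\Sigma K_0$. The following examples do not arise in this way. The first two use Theorem \ref{realise} directly, and so need few degrees of freedom.

\subsection{Example. Exchanging a handle between transition states}

Take $m=3$. Let $D_0\subset\R^2$ consist of two annuli side by side. Let $D_1$ consist of a disc and, beside it, a disc with two holes. In both cases the complement in $\Sp^2$ is an annulus containing $\infty$, together with two discs. So each $P(D_j)$ is a solid torus with two open balls removed, and its outer boundary is the torus. Theorem \ref{realise} with $r=0$ gives a potential for which
\[
N_E:\quad(\Sp^1\times\Sp^2)\sqcup(\Sp^1\times\Sp^2)\ \longrightarrow\ \Sp^3\sqcup\big((\Sp^1\times\Sp^2)\,\#\,(\Sp^1\times\Sp^2)\big),
\]
with no critical point in between. The dividing surface changes in the same way, one dimension higher.

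Three is the smallest number of degrees of freedom for which this can happen. For $m=2$, equations \eqref{half} and \eqref{vanish} show that $S_E^\pm$ are unions of discs. Their number is fixed by the Hill region.

\subsection{Example. Knotting a transition state}

Take $m=4$, and let $k\subset\Sp^3$ be any knot through $\infty$. Let $D_k\subset\R^3$ be its exterior. Then $P(D_k)$ is the exterior of the circle $k$ in $\Sp^4$. All circles in $\Sp^4$ are isotopic, so $P(D_k)\cong\Sp^2\times\B^2$ for every $k$.

Apply Theorem \ref{realise} with $r=0$, $D_1=D_k$, and $D_0$ the exterior of the unknot, which is a solid torus with two handles. The resulting potential has just two critical points below $E_1$. They have indices 1 and 2, and both lie below $E_0$. At $E_0$ the transition state is $\Sp^1\times\Sp^4$, as after a disconnecting Morse bifurcation. At $E_1$ it is $\del(D_k\times\B^3)$. By Theorem \ref{standard}(i), its fundamental group is the group of the knot $k$. The same two critical points are therefore compatible with infinitely many different transition states.

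\subsection{Other consequences}

A simply connected transition state can also change with no critical point. The complexes $K_0=\Sp^2\vee\Sp^2\vee\Sp^4$ and $K_1=\Sp^2\times\Sp^2$ have homotopy equivalent suspensions, so Theorem \ref{class} applies with $r=0$ and $m\ge11$. In degrees up to 4, the two transition states have the cohomology rings of $K_0$ and $K_1$. These rings differ.

Theorem \ref{susp} also gives obstructions. At an exact energy $\hat Q_E$ is, up to homotopy, a retract of a suspension. So its fundamental group is free, and its cup products of classes of positive degree vanish. If either condition fails, then $E$ is not exact for any kinetic energy satisfying \eqref{convex}. By Lemma \ref{morse}, neither is any other energy in the same interval between critical values. An example with $m=3$ is a solid cylinder from whose interior a knotted solid torus has been removed.

\section{Application. Flux over a single saddle}\label{saddle}

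Suppose that the only critical point in $Q_E$ is a non-degenerate saddle of index 1. No Morse bifurcation is then available, and one might expect the transition state to be a sphere at every exact energy. This is true for homology but not for topology.

\begin{thm}
At every exact energy of such a channel, $N_E$ and $S_E$ are integral homology spheres. For each $m\ge6$ there are examples in which neither is simply connected. For each $m\ge8$, a group $\mathcal G$ occurs as $\pi_1(N_E)$ if and only if it is finitely presented and $H_1(\mathcal G;\mathbb Z)=H_2(\mathcal G;\mathbb Z)=0$. The examples have Euclidean kinetic energy and persist under $C^3$-small changes of the potential.
\end{thm}

\begin{proof}
Apply Lemma \ref{morse}, starting from an empty Hill region. It shows that $H_*(Q_E,A_E)$ is $\mathbb Z$ in degree 1 and zero otherwise. So $N_E$ and $S_E$ are homology spheres, by \eqref{ts} and \eqref{ds}. For $m\ge3$ this gives $H_1(N_E)=H_2(N_E)=0$. These groups surject onto the corresponding homology groups of $\pi_1(N_E)$, so the conditions on $\mathcal G$ are necessary.

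Now let $K$ be a finite acyclic complex of dimension $d\in\{2,3\}$, and let $m\ge2d+2$. Let $D_1$ be a regular neighbourhood of $K$ in $\R^{m-1}$. Then $P(D_1)\simeq\Sigma K$ is contractible. It has handles of index at most $d+1\le m-3$, so its boundary is simply connected. By Theorem \ref{standard}(iv), it is a ball. Theorem \ref{realise}, with $D_0$ a ball and $r=0$, gives a channel with a single saddle in which $N_{E_0}\cong\Sp^{2m-3}$ and $E_1$ has type $D_1$. By Theorem \ref{standard}(i), $\pi_1(N_{E_1})\cong\pi_1(S_{E_1})\cong\pi_1(K)$.

For $d=2$, take a spine of the punctured Poincar\'e homology sphere, whose group has order 120. For $d=3$, we follow Kervaire's construction of homology spheres \cite{Kervaire}. The second homology of a finite presentation complex of $\mathcal G$ is free abelian. It consists of spherical classes, because $H_2(\mathcal G)=0$. Attaching 3-cells along a basis gives an acyclic complex with fundamental group $\mathcal G$.
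\end{proof}

\section{Conclusions and discussion}\label{concl}

Between exact energies of a channel, the critical points of the potential control the suspension of the forward half of the dividing surface. With enough degrees of freedom, they place no other restriction on its homotopy type. The change in homology seen at a Morse bifurcation is therefore forced, even where there is no transition manifold. The change in diffeomorphism class is not determined by the critical points, and can occur without any.

The results concern the two energies being compared. In the examples with $r=0$, the trapped set must fail to be a normally hyperbolic manifold at some intermediate energy, since otherwise persistence would keep its diffeomorphism class constant. We have not described the dynamics there. In particular, we do not know whether such a change can take place at a single regular energy, with normal hyperbolicity on both sides. The potentials are also designed for the purpose, and we make no claim about specific molecules.

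Theorem \ref{susp} uses time reversal and the embedding of the Hill region in $\R^m$. Formula \eqref{ts} does not use reversal, so it remains valid with magnetic or Coriolis terms. Whether \eqref{half} does is open. Systems whose cross-section is a closed manifold, such as the planar volcano of \cite{MS14}, are outside our setting.

Finally, for small $m$ there is a gap between the necessary condition of Theorem \ref{susp} and the sufficient condition of Theorem \ref{realise}. The first open case is whether a single saddle with three degrees of freedom can have, at an exact energy, a transition state other than $\Sp^3$.

\appendix

\section{Transition states on a ridge}

\begin{lem}\label{cone}
Let $N$ be a closed invariant submanifold of codimension 2 in an energy level, for a family of systems with parameter $\mu$. Suppose that the flow on $N$ is independent of $\mu$, and that the variation equation splits into its part on $TN$ and an equation $\ddot\xi=c_\mu\xi$. Suppose that $c_\mu\ge\mu c$, where $c\ge0$ is continuous on $N$ and is positive somewhere on every orbit. Then, for large $\mu$, $N$ is 2-normally hyperbolic with one stable and one unstable direction, both transverse to $\{\xi=0\}$.
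\end{lem}

\begin{proof}
By compactness there are $T,t_0,c_0>0$ such that every orbit segment of duration $T$ contains one of duration $t_0$ on which $c\ge c_0$. Put $k=\sqrt{\mu c_0}$. As $c_\mu\ge0$, every forward transition matrix for $(\xi,\dot\xi)$ is entrywise at least the identity. Over the shorter segment it is entrywise at least that of $\ddot\xi=k^2\xi$. So the time-$T$ matrix has positive entries, diagonal entries at least $\cosh kt_0$, and determinant 1.

This matrix maps the cone $\xi\dot\xi\ge0$ strictly into itself, and multiplies $|\xi|+|\dot\xi|$ there by at least $\cosh kt_0$. Its inverse does the same for the cone $\xi\dot\xi\le0$. The cone criterion gives unstable and stable lines in the interiors of these cones, with rate at least $T^{-1}\log\cosh kt_0$. This tends to infinity with $\mu$, while the tangential rates are fixed.
\end{proof}

\begin{lem}\label{ridge}
Let $E$ be a regular energy, with compact Hill region, for a potential $U_0$ that need not satisfy \eqref{convex}. Let $g(q)$ be smooth and equal to $x$ near the ends, with $g\ddot g\ge0$ on $M_E$. Suppose that $S=\{g=0\}$ and $N=\{g=\dot g=0\}\ne\emptyset$ are cut out transversally in $M_E$. Suppose also that $N$ is the trapped set and is 2-normally hyperbolic, with one stable and one unstable direction, both transverse to $S$.

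Then $E$ is exact for every channel with the same metric whose potential is sufficiently $C^3$-close to $U_0$. It has a dividing surface diffeomorphic to $S$, with halves corresponding to $S^\pm=S\cap\{\pm\dot g\ge0\}$.
\end{lem}

\begin{proof}
A limit of trapped orbits, for potentials tending to $U_0$, is trapped for $U_0$. So the perturbed trapped set lies near $N$, and is the continuation of $N$. Over a slightly larger slab, identify the two energy levels by a map $C^2$-close to the identity that takes this continuation to $N$. The perturbed vector field is then $C^1$-close to the original one and tangent to $N$. The derivative of $g$ along it, restricted to $S$, vanishes on $N$ and is $C^1$-close to $\dot g$. It therefore has the same sign as $\dot g$ on $S$.

We claim that every perturbed forward orbit from $S^+\setminus N$ reaches the right end without meeting $S$ again. Choose a small compact neighbourhood $O$ of $N$ that the local stable manifold divides in two, with $S^+\setminus N$ and $S^-\setminus N$ on opposite sides. By transversality this remains true after perturbation. An orbit from $S^+\setminus N$ cannot meet $S^-$ while it is in $O$, so it remains in $\{g>0\}$. It must leave $O$, since it is not on the stable manifold.

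Suppose that the claim fails for a sequence of perturbations tending to zero. Let $z_j$ be the first point outside $\operatorname{int}O$ on an offending orbit, and pass to a limit $z\notin N$. Then $g(z)\ge0$, and we show that $\dot g(z)>0$. If the times taken to reach $z_j$ are bounded, $z$ lies on an unperturbed forward orbit from $S^+\setminus N$, along which $\dot g$ is positive and non-decreasing. Otherwise the unperturbed backward orbit of $z$ stays in $O\cap\{g\ge0\}$ and tends to $N$. Since $g$ is convex along it, $\dot g(z)\le0$ would force $g\equiv0$ and $z\in N$.

Thus $g$ increases at least linearly along the unperturbed orbit of $z$, until this orbit leaves the closed slab on the right. For large $j$, the function $g$ also increases along the perturbed orbit of $z_j$, and that orbit leaves on the right. This is a contradiction, so the claim holds.

The same argument applies to $S^-$, and to backward orbits using the unstable manifold. So each trajectory through $S^+\setminus N$ runs from left to right, each one through $S^-\setminus N$ runs from right to left, and each meets $S$ once. Every trajectory that joins the two ends meets $S$, because $g$ changes sign along it. Finally, condition (b) holds because both halves accumulate at every point of $N$.
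\end{proof}

\section{Handlebodies}

We state the results on compact smooth manifolds that were used above.

\begin{thm}\label{standard}
Let $X$ be a compact $n$-manifold.
\begin{itemize}
\item[(i)] If $X$ is built from handles of index at most $e$, then $(X,\del X)$ is $(n-e-1)$-connected.
\item[(ii)] Let $X$ be oriented and $n\ge3$. Any two orientation-preserving embeddings of a pair of disjoint half-balls, with all their flat faces in the same component of $\del X$, are related by an isotopy of $X$.
\item[(iii)] If $X$ is stably parallelisable and $2\lambda\le n$, then a $\lambda$-handle can be attached along any embedded $\Sp^{\lambda-1}\subset\del X$ so that the result is stably parallelisable.
\item[(iv)] If $n\ge6$, $X$ is contractible and $\del X$ is simply connected, then $X\cong\B^n$.
\end{itemize}
\end{thm}

Part (i) follows from the dual handle decomposition, and (ii) is the disc theorem; see \cite{Kosinski} for both. Part (iii) is framed surgery below the middle dimension \cite[\S\S5--6]{KervaireMilnor}. Part (iv) is a consequence of Smale's $h$-cobordism theorem \cite[\S9]{MilnorH}. The next result is a special case of the classification of stable thickenings, due to Mazur and Wall.

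\begin{thm}[\cite{Wall}]\label{wall}
Let $K$ be a finite simply connected complex of dimension at most $e$, and let $n\ge\max(2e+1,6)$. Any two compact stably parallelisable $n$-manifolds that are homotopy equivalent to $K$ and have simply connected boundaries are diffeomorphic.
\end{thm}

\end{document}
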